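\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{fullpage,times,url}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hens}{\mathrm{Hens}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fraa}{\mathfrak{a}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\fran}{\mathfrak{n}}
\newcommand{\frap}{\mathfrak{p}}
\newcommand{\fraq}{\mathfrak{q}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Local contractibility of the pro-\'etale site via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
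We give a short proof of the theorem of Bhatt and Scholze on which the pro-\'etale
topology rests: every weakly \'etale algebra has a w-contractible ind-\'etale cover which
is ind-\'etale over the base. The cover is a single henselization, considered earlier by
Pridham. The original proof quotes a theorem of Olivier. We prove that theorem as well, by
applying Hensel's lemma to a characteristic polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\renewcommand{\thesubsection}{\arabic{section}}

Let $X$ be a scheme. The pro-\'etale site $X_\proet$ of Bhatt and Scholze, \cite{BS}, lets
one handle $\ell$-adic sheaves on $X$ as ordinary sheaves. Two facts make this work. First,
the objects of the site, although defined by flatness conditions alone, are locally limits
of \'etale $X$-schemes. Second, there are enough objects all of whose covers split. The
proof of these facts occupies \cite[\S 2]{BS}, and it relies on a theorem of Olivier which
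has a substantial proof of its own. In this paper we derive all three results from
elementary commutative algebra. We start with the terminology.

\begin{definition}\
\begin{enumerate}
\item A morphism of schemes is {\em weakly \'etale} when both it and its diagonal are flat.
For a ring map $A\to B$, this asks for the flatness of $A\to B$ and of the multiplication
$\mu:B\otimes_A B\to B$.
\item An $A$-algebra is {\em ind-\'etale} when it can be written as a filtered colimit of
\'etale ones.
\item The weakly \'etale $X$-schemes, equipped with the fpqc topology, form the site
$X_\proet$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:wc}
Call a ring $C$, or its spectrum, {\em w-contractible} if each faithfully flat weakly
\'etale $C$-algebra $B$ has a retraction, i.e., a $C$-algebra map $B\to C$.
\end{definition}

Equivalently, $\sqcup_j V_j\to\Spec(C)$ has a section for every cover $\{V_j\to\Spec(C)\}$
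in the pro-\'etale site. Indeed, an fpqc cover of an affine scheme is refined by finitely
many affine opens of the $V_j$, and one applies the definition to their disjoint
union.\footnote{The faithfully flat maps in \cite[Definition 1.4]{BS} are to be read as
fpqc covers, cf. \cite[Definitions 2.4.1 and 4.1.1]{BS}.} The main result is:

\begin{theorem}[Bhatt--Scholze]\label{thm:main}
Fix a ring $A$.
\begin{enumerate}
\item The \'etale $A$-algebras are exactly the finitely presented weakly \'etale ones.
\item All ind-\'etale $A$-algebras are weakly \'etale.
\item Every weakly \'etale $A$-algebra $B$ has a faithfully flat ind-\'etale $B$-algebra
$C$ which is ind-\'etale over $A$ and w-contractible.
\end{enumerate}
\end{theorem}

Without the word ``w-contractible'', this is \cite[Theorem 1.3]{BS}. Applying (3) with
$B=A$ to the members of an affine open cover gives local contractibility,
\cite[Theorem 1.5]{BS}:

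\begin{theorem}[Bhatt--Scholze]\label{thm:cover}
For every scheme $X$, there is a covering family $\{U_j\to X\}$ in $X_\proet$ with each
$U_j$ affine and w-contractible.
\end{theorem}

The ring $C$ can be written down at once. Choose an algebraic closure of each residue field
of $B$, and put
\[
K=\prod_{\fraq\in\Spec(B)}\overline{\kappa(\fraq)}\ ,\qquad
C=\Hens_A(K)=\colim_{A\to E\to K}E\ ,
\]
where $E$ runs through the \'etale $A$-algebras with a map to $K$. We show that a weakly
\'etale $C$-algebra with a map to $K$ becomes equal to $C$ once the elements that are units
in $K$ are inverted. Applied to a cover of $C$, this gives a retraction. Applied to
$B\otimes_A C$, it makes $C$ an ind-\'etale $B$-algebra. The local rings of $C$ at closed
points are strictly henselian, so everything comes down to the following result of
\cite{Olivier}.

\begin{theorem}[Olivier]\label{thm:olivier}
A weakly \'etale local homomorphism $A\to B$ of local rings is an isomorphism as soon as
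$A$ is strictly henselian.
\end{theorem}

The difficulty here is that $B$ satisfies no finiteness condition. However, flatness is a
statement about finite systems of linear equations. Given $b\in B$, we use it to produce two
commuting matrices $S,T$ over $A$ and a vector $x$ over $B$ with $Tx=bSx$, such that $S$ is
residually a projector onto the line spanned by $x$. Hensel's lemma lifts this line to an
eigenline of $S$ over $A$, and $b$ turns out to be the ratio of the eigenvalues of $T$ and
$S$ on it.

Let us compare this with earlier work. In \cite{BS}, a w-contractible cover is built in four
stages: a w-localization, defined through the theory of spectral spaces; a strictly local
cover of the resulting absolutely flat ring; an extremally disconnected cover of its
spectrum; and a henselization. A relative form of this construction then reduces the
comparison of weakly \'etale and ind-\'etale maps to Theorem \ref{thm:olivier}, which is
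quoted. The proof of the latter in \cite[Tag 092Z]{Stacks} passes through rings of weak
dimension at most one, valuation rings, and the behaviour of integral closure under weakly
\'etale base change. Of these ingredients, our proof retains only the henselization.

For {\em ind-\'etale} covers, a one-step construction predates \cite{BS}: Pridham,
\cite[Lemmas 2.12 and 2.13]{Pridham}, henselizes a ring in the product of its separably
closed residue fields, and notes that the ind-\'etale covers of the result split. Our $C$ is
essentially his ring; for the underlying factorization of ring maps, see also Anel,
\cite{Anel}. Kerz, \cite{Kerz}, obtains weakly contractible pro-objects for general coherent
sites by a transfinite construction. These constructions take place among limits of \'etale
maps, and so do not by themselves reach the weakly \'etale maps in Theorems \ref{thm:main}
and \ref{thm:cover}. To our knowledge, the new points here are the proof of Theorem
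\ref{thm:olivier}, and the observation that Pridham's ring then yields both theorems through
the single Proposition \ref{prop:key}. That proposition is checked on local rings using
Olivier's theorem, as is \cite[Lemma 2.3.8]{BS}. Studying a product of rings through its
ultraproducts is a familiar device, used for example in \cite{BM}; related henselizations
along profinite sets appear in \cite{vDdB}.

The paper is arranged as follows. Section \ref{sec:WeaklyEtale} proves Olivier's theorem,
together with the easy parts (1) and (2) of Theorem \ref{thm:main}. Section
\ref{sec:Contractible} proves part (3). It ends with a complement, the description of all
w-contractible rings from \cite[Theorem 1.8]{BS}. We do not revisit the applications to
constructible sheaves and fundamental groups given in \cite{BS}.

{\bf Conventions.} Rings are commutative. A local ring is henselian if, for each monic
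polynomial, every simple root in the residue field lifts to a root; it is strictly henselian
if the residue field is also separably closed. A ring map is \'etale if it is flat and
finitely presented with vanishing differentials. We use the following standard facts,
\cite[Tag 00U0]{Stacks}: \'etale maps are stable under composition and base change; maps
between \'etale $A$-algebras are \'etale; and $A[1/s]$ and $(A[t]/(f))[1/f']$ are \'etale
over $A$ for all $s\in A$ and $f\in A[t]$. No result of \cite{BS} or \cite{Olivier} is
assumed.

\section{Weakly \'etale maps}\label{sec:WeaklyEtale}

\renewcommand{\thesubsection}{\arabic{section}.\arabic{subsection}}

In this section we prove Theorem \ref{thm:olivier}. The flatness conditions are turned into
equations in \S \ref{ss:equations}, and these equations are solved over a strictly henselian
ring in \S \ref{ss:olivier}.

\subsection{Equations}\label{ss:equations}

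We first dispose of the formal properties.

\begin{lemma}\label{lem:formal}
Ind-\'etale maps are weakly \'etale. If $A\to B$ is weakly \'etale, then so is each of its
base changes, and so is $A\to\Sigma^{-1}B$ for each multiplicative subset $\Sigma\subset B$.
\end{lemma}

\begin{proof}
If $A\to B$ is \'etale, then $\mu$ is a map of \'etale $A$-algebras, and hence flat. The
rest follows because filtered colimits, base change and localization preserve flatness and
commute with the formation of $\mu$.
\end{proof}

Flatness will enter through the following restatement of the exactness of $-\otimes_A B$:
\begin{itemize}
\item[(F)] If $B$ is a flat $A$-algebra and $u:A^r\to M$ is a map of $A$-modules, then every
element in the kernel of $u\otimes B:B^r\to M\otimes_A B$ is a $B$-linear combination of
elements of $\ker(u)$.
\end{itemize}
For $b\in B$, write $\delta(b)=b\otimes1-1\otimes b\in B\otimes_A B$. These elements
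generate the ideal $\ker(\mu)$. Applying (F) to $\mu$ gives a substitute for the
separability idempotent of an \'etale algebra:

\begin{lemma}\label{lem:e}
Let $A\to B$ be weakly \'etale. For each $b\in B$, there is an $e\in B\otimes_A B$ with
$\mu(e)=1$ and $\delta(b)e=0$.
\end{lemma}

\begin{proof}
Let $u$ be multiplication by $\delta(b)$ on $B\otimes_A B$. Its base change along the flat
map $\mu$ is zero, so $\mu(\ker(u))$ generates the unit ideal by (F). As $\mu$ is
surjective, $\mu(\ker(u))$ is already an ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
By Lemma \ref{lem:formal}, it only remains to see that $\Omega_{B/A}=\ker(\mu)/\ker(\mu)^2$
vanishes when $A\to B$ is weakly \'etale. With $e$ as in Lemma \ref{lem:e}, we have
$\delta(b)=\delta(b)(1-e)\in\ker(\mu)^2$.
\end{proof}

Two further applications of (F) replace $e$ by matrices over $A$. This is the heart of the
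paper.

\begin{lemma}\label{lem:matrices}
Let $A\to B$ be weakly \'etale, and let $\fran\subset B$ be an ideal such that
$A\to B/\fran$ is surjective. For each $b\in B$, there are an integer $n\geq1$, a column
$x\in B^n$ and a row $y\in B^n$ with $yx=1$, and matrices $S,T\in M_n(A)$ such that
\[
ST=TS\ ,\qquad Tx=bSx\ ,\qquad S\equiv xy \pmod{\fran}\ .
\]
\end{lemma}

\begin{proof}
Write the element of Lemma \ref{lem:e} as $e=\sum_{i=1}^n x_i\otimes y_i$. This defines a
column $x$ and a row $y$ with $yx=\mu(e)=1$. Consider the $A$-linear map on pairs of rows
\[
u:A^n\oplus A^n\to B\ ,\qquad u(p,q)=b\,px-qx\ .
\]
The map $u\otimes B$ sends $(y,by)$ to
$\sum_i(bx_i\otimes y_i-x_i\otimes by_i)=\delta(b)e=0$. By (F), we can write
$(y,by)=\sum_{j=1}^m c_j(p_j,q_j)$ with $c_j\in B$ and $(p_j,q_j)\in\ker(u)$. Let
$P,Q\in M_{m\times n}(A)$ have rows $p_j$ and $q_j$ respectively, and let $c$ be the row
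$(c_j)$. Then
\[
Qx=bPx\ ,\qquad cP=y\ ,\qquad cQ=by\ .
\]
It follows that $P(xc)Q=b\,Pxy=Q(xc)P$. In other words, the matrix $xc\in M_{n\times m}(B)$
solves the homogeneous linear system
\[
PZQ=QZP
\]
in the unknown $Z$, whose coefficients lie in $A$. By (F) again, $xc=\sum_k z_kZ_k$, where
$z_k\in B$ and each $Z_k$ is a solution over $A$. Choose $a_k\in A$ congruent to $z_k$
modulo $\fran$. Then $Z=\sum_k a_kZ_k$ is a solution over $A$, and
$Z\equiv xc\pmod{\fran}$. Setting $S=ZP$ and $T=ZQ$, we find
\[
ST=Z(PZQ)=Z(QZP)=TS\ ,\qquad Tx=ZQx=bZPx=bSx\ ,
\]
and $S\equiv xcP=xy\pmod{\fran}$.
\end{proof}

\begin{remark}
Extracting finite linear data from a separability idempotent is a classical idea; it is how
Villamayor and Zelinsky, \cite{VZ}, show that a separable algebra which is projective as a
module is finite. They use linear forms on $B$, which are not available when $B$ is merely
flat.
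\end{remark}

\subsection{Olivier's theorem}\label{ss:olivier}

To apply Lemma \ref{lem:matrices}, we need to know that the residue field does not grow.

\begin{lemma}\label{lem:residue}
Let $A\to B$ be a weakly \'etale local homomorphism of local rings, with residue fields
$k\subset L$. If $k$ is separably closed, then $L=k$.
\end{lemma}

\begin{proof}
Fix $b\in L$. Applying Lemma \ref{lem:e} to a lift of $b$ and reducing, we get
$e\in L\otimes_k L$ with $\mu(e)=1$ and $\delta(b)e=0$. If $b$ were transcendental over $k$,
then $\delta(b)$ would be a non-zero element of the domain $k[b]\otimes_k k[b]$, over which
$L\otimes_k L$ is flat; this would force $e=0$. Hence $L/k$ is algebraic, and so purely
inseparable. The kernel of $L\otimes_k L\to L$ is then generated by nilpotents, so $e$ is a
unit. Thus $b\otimes1=1\otimes b$, which means $b\in k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:olivier}]
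Being flat and local, $A\to B$ is injective. Fix $b\in B$; we must show $b\in A$. By Lemma
\ref{lem:residue}, the two rings have the same residue field $k$, so Lemma
\ref{lem:matrices} applies to the maximal ideal $\fran$ of $B$ and provides $x,y,S,T$. We
use a bar for reduction to $k$.

Since $\bar y\bar x=1$, the matrix $\bar S=\bar x\bar y$ is an idempotent of rank one, with
characteristic polynomial $(t-1)t^{n-1}$. As $A$ is henselian, the characteristic polynomial
of $S$ therefore factors in $A[t]$ as $(t-\lambda)g(t)$, with $\bar\lambda=1$ and
$\bar g=t^{n-1}$. In particular, $\lambda$ and $g(\lambda)$ are units. Set
\[
\Pi=g(\lambda)^{-1}g(S)\in M_n(A)\ .
\]
The Cayley--Hamilton theorem gives $\Pi S=\lambda\Pi$, and hence $\Pi^2=\Pi$. Moreover,
$\bar\Pi=\bar S^{\,n-1}=\bar x\bar y$ (for $n=1$, both sides are $1$). The image of $\Pi$ is
thus a direct summand of $A^n$ of rank one, which is free as $A$ is local. The matrix $T$
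commutes with $S$, hence with $\Pi$, so it acts on this image by a scalar $\tau\in A$. That
is, $\Pi T=T\Pi=\tau\Pi$. Now we compute in $B$:
\[
\tau\cdot y\Pi x\;=\;y\Pi Tx\;=\;b\cdot y\Pi Sx\;=\;b\lambda\cdot y\Pi x\ .
\]
The element $y\Pi x$ reduces to $(\bar y\bar x)^2=1$, so it is a unit. Hence
$b=\tau/\lambda\in A$.
\end{proof}

\begin{remark}
The argument works equally well for a henselian pair $(A,\fraa)$. Let $B$ be weakly \'etale
over $A$, let $\sigma:B\to A/\fraa$ be an $A$-algebra map, and put
$B'=(1+\ker(\sigma))^{-1}B$. Then $A\to B'$ is faithfully flat, as $\fraa$ lies in the
Jacobson radical of $A$. Run the proof above for $B'$, with $A/\fraa$ in place of $k$; the
image of $\Pi$ is free of rank one because it is finite projective and has basis $\bar x$
modulo $\fraa$. The outcome is $A=B'$, so $\sigma$ lifts to a map $B\to A$. This is the
existence statement, for affine schemes, in the henselian lifting theorem of de Jong and
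Olander, \cite[Theorem 1]{dJO}, whose proof uses the results of \cite{BS}.
\end{remark}

\section{Local contractibility}\label{sec:Contractible}

We now globalize Theorem \ref{thm:olivier}. The ring $\Hens_A(K)$ is constructed in
\S \ref{ss:hens}, and studied in \S \ref{ss:products} when $K$ is a product of algebraically
closed fields. The main theorem is deduced in \S \ref{ss:covers}. The material of
\S \ref{ss:structure} is a complement, and plays no role in that proof.

\subsection{Henselizations}\label{ss:hens}

Only one property of the map $\Hens_A(K)\to K$ will matter:

\begin{definition}
A ring map $\phi:C\to K$ {\em lifts simple roots} if for every $f\in C[t]$, monic or not,
and every $\alpha\in K$ with $f(\alpha)=0$ and $f'(\alpha)\in K^\times$, there is an
$a\in C$ with $f(a)=0$ and $\phi(a)=\alpha$.
\end{definition}

\begin{lemma}\label{lem:factor}
Every ring map $A\to K$ factors as $A\to C\to K$, where $A\to C$ is ind-\'etale and
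$C\to K$ lifts simple roots.
\end{lemma}

\begin{proof}
The category of \'etale $A$-algebras $E$ equipped with an $A$-algebra map $E\to K$ is
essentially small. It has an initial object and pushouts (given by tensor products), so it
is filtered. Let $C=\Hens_A(K)$ be the colimit of the $E$'s. Given $f$ and $\alpha$, lift
$f$ to some $E[t]$. Then $(E[t]/(f))[1/f']$, mapped to $K$ by $t\mapsto\alpha$, is an object
of the category under $E$, and the image of $t$ in $C$ is the required root.
\end{proof}

\subsection{Products of fields}\label{ss:products}

Fix a product $K=\prod_{i\in I}K_i$ of algebraically closed fields, and a map $\phi:C\to K$
that lifts simple roots. We will show:

\begin{proposition}\label{prop:key}
Let $B$ be a weakly \'etale $C$-algebra with a $C$-algebra map $\psi:B\to K$, and let
$\Sigma=\psi^{-1}(K^\times)$. Then $C\to\Sigma^{-1}B$ is an isomorphism.
\end{proposition}

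Say that a ring map {\em reflects units} if only units are sent to units. For $J\subset I$,
let $1_J\in K$ be the characteristic function of $J$.

\begin{lemma}\label{lem:idempotents}
The map $\phi$ reflects units, and each $1_J$ lifts to a unique idempotent $e_J\in C$.
\end{lemma}

\begin{proof}
If $\phi(c)$ is a unit, lift the root $\phi(c)^{-1}$ of $ct-1$. To get $e_J$, lift the root
$1_J$ of $t^2-t$, which is simple as $(2\cdot1_J-1)^2=1$. If $e$ and $e'$ are two idempotent
lifts, then the idempotent $1-e(1-e')$ maps to $1$, so it is a unit, and thus equals $1$.
Hence $e=ee'$, and symmetrically $e'=ee'$.
\end{proof}

By uniqueness, $e_{J\cap J'}=e_Je_{J'}$ and $e_{I\setminus J}=1-e_J$. For an ultrafilter
$\calU$ on $I$ and a $C$-algebra $D$, put
\[
D_\calU=D[e_J^{-1}\mid J\in\calU]=\colim_{J\in\calU}D/(1-e_J)\ .
\]
This ring is at once a localization and a quotient of $D$. For example, $K_\calU$ is the
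ultraproduct of the $K_i$. It is a field, as an element of $K$ either vanishes on a set in
$\calU$ or is invertible on one. It is algebraically closed, as non-constant monic
polynomials have roots already in $K$.

\begin{lemma}\label{lem:stalks}
Let $\calU$ be an ultrafilter on $I$.
\begin{enumerate}
\item If $D\to K$ is a $C$-algebra map that reflects units, then $D_\calU$ is local, with
maximal ideal $\ker(D_\calU\to K_\calU)$.
\item The local ring $C_\calU$ is strictly henselian.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $d\in D$ with non-zero image in $K_\calU$. The set $J$ of indices $i$ where
$d$ is non-zero in $K_i$ lies in $\calU$. The element $e_Jd+(1-e_J)$ is a unit in $K$, hence
in $D$, and it agrees with $d$ in $D_\calU$. So every element of $D_\calU$ outside the
proper ideal $\ker(D_\calU\to K_\calU)$ is a unit.

For (2), we check that $C_\calU\to K_\calU$ lifts simple roots. Represent a polynomial over
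$C_\calU$ and a simple root in $K_\calU$ by $f\in C[t]$ and $\alpha\in K$. The set $J$ of
indices $i$ with $f(\alpha_i)=0$ and $f'(\alpha_i)\neq0$ lies in $\calU$. Then $1_J\alpha$
is a simple root in $K$ of $e_Jf+(1-e_J)t$. Lifting it to $C$ and passing to $C_\calU$ gives
the required root. By (1), the residue field $k$ of $C_\calU$ is a subfield of $K_\calU$, so
$C_\calU$ is henselian. Finally, the roots in $K_\calU$ of a separable polynomial over $k$
are simple, so they come from $C_\calU$ and lie in $k$. Thus $k$ is separably closed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Set $D=\Sigma^{-1}B$. The map $D\to K$ induced by $\psi$ reflects units. For each
ultrafilter $\calU$, the map $C_\calU\to D_\calU$ is weakly \'etale by Lemma
\ref{lem:formal}, and it is a local homomorphism of local rings with strictly henselian
source by Lemma \ref{lem:stalks}. So it is an isomorphism by Theorem \ref{thm:olivier}. Now
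for any prime $\frap\subset C$, the set $\calU=\{J\mid e_J\notin\frap\}$ is an ultrafilter,
and $C_\frap$ is a localization of $C_\calU$. Hence $C\to D$ becomes an isomorphism at every
prime of $C$.
\end{proof}

A first consequence is:

\begin{corollary}\label{cor:contractible}
The ring $C$ is w-contractible.
\end{corollary}

\begin{proof}
Let $C\to B$ be faithfully flat and weakly \'etale. For each $i$, the ring $B\otimes_C K_i$
is non-zero, and its localization at any prime equals $K_i$ by Lemma \ref{lem:formal} and
Theorem \ref{thm:olivier}. Choosing primes gives $C$-algebra maps $B\to K_i$, and so a map
$\psi:B\to K$. Proposition \ref{prop:key} then provides the retraction
$B\to\Sigma^{-1}B\simeq C$.
\end{proof}

\subsection{Existence of covers}\label{ss:covers}

The same proposition finishes the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $K=\prod_{\fraq\in\Spec(B)}\overline{\kappa(\fraq)}$, with its natural map $B\to K$. Use
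Lemma \ref{lem:factor} to factor the composite $A\to B\to K$ as $A\to C\to K$. Then $C$ is
ind-\'etale over $A$, and w-contractible by Corollary \ref{cor:contractible}. The
$C$-algebra $B\otimes_A C$ is weakly \'etale and maps to $K$, so Proposition \ref{prop:key}
gives an isomorphism
\[
C\simeq\Sigma^{-1}(B\otimes_A C)
\]
of $A$-algebras, compatible with the maps to $K$. We use it to view $C$ as a $B$-algebra.
This algebra is ind-\'etale: if $C=\colim E$ with $E$ \'etale over $A$, then the right side
is the filtered colimit of the \'etale $B$-algebras $(B\otimes_A E)[1/s]$, where $s$ runs
through the elements that map into $\Sigma$. In particular, $B\to C$ is flat. It is
faithfully flat because each $\fraq\in\Spec(B)$ is the preimage of the prime
$\ker(C\to\overline{\kappa(\fraq)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Cover $X$ by affine opens $\Spec(A_j)$, and apply Theorem \ref{thm:main} (3) to the identity
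of $A_j$ to get $A_j\to C_j$. The maps $\Spec(C_j)\to X$ are weakly \'etale by Lemma
\ref{lem:formal}, and form an fpqc cover.
\end{proof}

\begin{remark}
The construction respects the set-theoretic cutoff of \cite[Remark 4.1.2]{BS}. If $\gamma$
is an infinite cardinal bounding $|A|$ and $|B|$, then $|K|$ and $|C|$ are at most
$2^{2^\gamma}$, and so stay below any strong limit cardinal larger than $\gamma$.
\end{remark}

\begin{remark}
It is explained in \cite[Remark 2.3.6]{BS} that one cannot take for $C$ the product of the
strict henselizations of $A$ at the geometric points of $\Spec(B)$, as this product need not
be flat. Forming the product first and henselizing afterwards removes the problem. The cost
is a supply of new closed points, one for each non-principal ultrafilter, and Lemma
\ref{lem:stalks} shows that these behave like the old ones.
\end{remark}

\subsection{The structure of w-contractible rings}\label{ss:structure}

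We end by recovering \cite[Theorem 1.8]{BS}. Its statement involves some topology, which we
now recall. For any ring $R$, the space $\pi_0(\Spec(R))$ is the profinite set of
ultrafilters in the Boolean algebra of idempotents of $R$, and the component attached to an
ultrafilter is obtained by inverting its members. By Gleason's theorem, \cite{Gleason}, a
compact Hausdorff space is extremally disconnected exactly when each continuous surjection
onto it from a compact Hausdorff space has a continuous section. This property holds for the
space $\beta I$ of ultrafilters on a set $I$, and it passes to retracts.

\begin{theorem}[Bhatt--Scholze]
For a ring $A$ to be w-contractible, it is necessary and sufficient that:
\begin{enumerate}
\item The closed points of $\Spec(A)$ form a closed set, which meets each connected
component exactly once.
\item For each maximal ideal $\fram$, the ring $A_\fram$ is strictly henselian.
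\item The space $\pi_0(\Spec(A))$ is extremally disconnected.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be the set of maximal ideals of $A$, let $K=\prod_{\fram\in I}\overline{A/\fram}$,
and factor $A\to K$ as $A\to C\stackrel{\phi}{\to}K$ by Lemma \ref{lem:factor}. The map
$A\to C$ is flat and its image on spectra contains all closed points, so it is faithfully
flat. We claim that $A$ is w-contractible if and only if $A\to C$ has a retraction. One
direction is clear. For the other, given a faithfully flat weakly \'etale $A$-algebra $B$,
Corollary \ref{cor:contractible} gives the middle map in a retraction
$B\to B\otimes_A C\to C\to A$.

By Lemmas \ref{lem:idempotents} and \ref{lem:stalks}, we have $\pi_0(\Spec(C))=\beta I$, the
components are the strictly henselian local schemes $\Spec(C_\calU)$, and the set of closed
points is $V(\ker(\phi))$. If $A\to C$ has a retraction, then $\Spec(A)$ is closed in
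$\Spec(C)$. Its non-empty intersections with the $\Spec(C_\calU)$ are strictly henselian
local schemes, and hence are its components. This gives (1) and (2). Also,
$\pi_0(\Spec(A))$ is a retract of $\beta I$, which gives (3).

Conversely, assume (1)--(3). By (1), the components of $\Spec(A)$ are the $\Spec(A_\fram)$,
and the Jacobson radical of $A$ cuts out the set of closed points. This radical maps into
$\ker(\phi)$, so $\Spec(C)\to\Spec(A)$ preserves closed points. By (3), the surjection
$\beta I\to\pi_0(\Spec(A))$ has a continuous section $s$. Its image is closed, and thus an
intersection of clopen sets; let $D$ be obtained from $C$ by inverting the corresponding
idempotents. Fix $\fram\in I$, and let $\calU$ be the value of $s$ on the component of
$\fram$. Then $D\otimes_A A_\fram=C_\calU$, as these are localizations of $C$ with the same
spectrum. The map $A_\fram\to C_\calU$ is local and weakly \'etale, so it is an isomorphism
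by (2) and Theorem \ref{thm:olivier}. Therefore $A\simeq D$, and $C\to D$ is a retraction.
\end{proof}

\end{document}
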